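\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\def\C{\mathbb C}
\def\cO{\mathcal O}
\def\coker{\operatorname{coker}}
\def\depth{\operatorname{depth}}
\def\Tor{\operatorname{Tor}}

\begin{document}

\title[A short proof of the Bruce-Roberts formulas]{A Short Proof of the Formulas for the Bruce-Roberts Numbers on an ICIS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{isolated complete intersection singularity, Bruce-Roberts number, Tjurina number, logarithmic characteristic variety}
\subjclass[2020]{Primary 32S25; Secondary 13C15, 58K40}

\begin{abstract}
Lima-Pereira, Nu\~no-Ballesteros, Or\'efice-Okamoto and Tomazella computed the Bruce-Roberts numbers $\mu_{BR}(f,X)$ and $\mu_{BR}^-(f,X)$ for an arbitrary ICIS $(X,0)$. We deduce both of their formulas from one lifting property of vector fields, which we prove using only Cramer's rule and the depth lemma. The Buchsbaum-Rim complex, Buchsbaum-Rim multiplicities and determinantal rings are not needed. The same argument shows that the relative logarithmic characteristic variety $LC(X)^-$ is Cohen-Macaulay.
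\end{abstract}

\maketitle

\section{Introduction}

Write $\cO_n$ and $\Theta_n$ for the germs of holomorphic functions and of vector fields on $(\C^n,0)$. The Milnor number $\mu(f)$ of $f\colon(\C^n,0)\to(\C,0)$ is the colength of the Jacobian ideal $Jf=df(\Theta_n)$. Given a variety $(X,0)\subset(\C^n,0)$ with ideal $I_X$, Bruce and Roberts \cite{BR} replaced $\Theta_n$ by $\Theta_X=\{\xi\in\Theta_n:\xi(I_X)\subset I_X\}$ and obtained the two numbers
\[
\mu_{BR}(f,X)=\dim_\C\frac{\cO_n}{df(\Theta_X)},\qquad
\mu_{BR}^-(f,X)=\dim_\C\frac{\cO_n}{df(\Theta_X)+I_X}.
\]
The first one is finite exactly when $f$ is finitely $\mathcal R_X$-determined.

Throughout the paper $(X,0)$ is an isolated complete intersection singularity (ICIS), possibly smooth, defined by $\phi\colon(\C^n,0)\to(\C^k,0)$ with $1\le k<n$. We put $\cO_X=\cO_n/I_X$. The Tjurina number $\tau(X,0)$ is the dimension of $T^1=\coker(d\phi\colon\cO_X^n\to\cO_X^k)$. Lima-Pereira, Nu\~no-Ballesteros, Or\'efice-Okamoto and Tomazella \cite[Theorems 2.2 and 4.7]{LNOT} proved that
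\begin{align}
\mu_{BR}^-(f,X)&=\mu(X\cap f^{-1}(0),0)+\mu(X,0)-\tau(X,0),\label{eq:rel}\\
\mu_{BR}(f,X)&=\mu_{BR}^-(f,X)+\mu(f)-\dim_\C\frac{\cO_n}{Jf+I_X}+\dim_\C\frac{I_X\cap Jf}{I_XJf},\label{eq:abs}
\end{align}
each formula being valid whenever its left hand side is finite.\footnote{The signs in \eqref{eq:rel} are those of the abstract and of Theorem 2.2 of \cite{LNOT}. The display in the introduction of the preprint has a misprint.} They also showed that $LC(X)^-$ is Cohen-Macaulay. Hypersurfaces had been treated in \cite{Kou,LNOT1,LNOT2}, and the relative number on a weighted homogeneous ICIS in \cite{BR}.

The proof in \cite{LNOT} uses the exactness of the generalized Koszul complex of Buchsbaum and Rim \cite{BuRi}, their theorem comparing the colength of a parameter module with that of its maximal minors, and the Cohen-Macaulay property of determinantal rings. Bivi\`a-Ausina, Kourliouros and Ruas \cite{BKR} later gave another derivation, which is the closest to ours. They isolate a condition on a Jacobian module, called consistency, and study it when the quotient by that module is Cohen-Macaulay. For an ICIS, this last property is again a theorem of Buchsbaum and Rim.

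We give a proof which needs none of these theorems. It rests on the following statement, equivalent to the consistency condition of \cite{BKR} for $(f,\phi)$: if $\mu_{BR}^-(f,X)<\infty$, then
\begin{quote}
\emph{every vector field on $X$ which annihilates $f|_X$ extends to a vector field on $\C^n$ which annihilates $f,\phi_1,\dots,\phi_k$.}
\end{quote}
We prove this first, and directly (Proposition \ref{prop:lift}). It says that $\coker d(f,\phi)$ is free over $\cO_k$, and computing the rank on the Milnor fibre of $X$ gives \eqref{eq:rel}. It also gives $df(\Theta_X)\cap I_X=I_XJf$ at once, and hence \eqref{eq:abs}. Apart from textbook commutative algebra and analytic geometry, we quote only the L\^e-Greuel formula, and only for \eqref{eq:rel}.

Proposition \ref{prop:lift} is not new as a statement, since it follows from \cite{BuRi}. The induction in its proof is the classical one behind the generalized de Rham lemma \cite{Gre,Sai}. Our contribution is the observation that this small argument suffices for both formulas. It also yields short proofs that $LC(X)^-$ is Cohen-Macaulay, without Morsifications, and that the trivial vector fields have colength $\tau(X,0)$ in $\Theta_X$. Neither of these two facts is used for \eqref{eq:rel} or \eqref{eq:abs}.

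\section{The relative Bruce-Roberts number}

Let $R$ be a Noetherian local ring, $I\subsetneq R$ an ideal, and $a\colon R^n\to R^r$ a homomorphism with cokernel $M$, where $1\le r\le n$. Extending $a$ to a free resolution of $M$, we see that
\begin{equation}\label{eq:tor}
\Tor_1^R(M,R/I)=\frac{a^{-1}(IR^r)}{\ker a+IR^n}.
\end{equation}

\begin{prop}\label{prop:lift}
If $M/IM$ has finite length and $\depth R/I\ge n-r+1$, then
\[
a^{-1}(IR^r)=\ker a+IR^n.
\]
\end{prop}

Put $A=R/I$. We say that a property holds \emph{off the origin} if it holds after localizing at every non-maximal prime of $A$, and we set $\depth 0=\infty$. The proof uses the following fact.

\begin{itemize}
\item[(D)] Let $u\colon E\to E'$ be a map of finitely generated $A$-modules which is injective off the origin, and let $e\ge0$. If $\depth E\ge e+1$ and $\depth E'\ge e$, then $\depth\coker u\ge e$.
\end{itemize}

Indeed, $\ker u$ has finite length and lies in a module of positive depth, so it is zero. Then (D) is the depth lemma \cite[Proposition 1.2.9]{BH}.

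\begin{proof}[Proof of Proposition \ref{prop:lift}]
Put $m=n-r+1$ and $F=(A^n)^*$. Let $\omega_1,\dots,\omega_r\in F$ be the rows of $a$ modulo $I$, and let $K\subset A^n$ be their common kernel. We must lift every element of $K$ to $\ker a$. Since $M/IM$ has finite length, $\omega_1,\dots,\omega_r$ are part of a basis of $F$ off the origin.

Set $\Omega_j^q=\bigwedge^q\big(F/\langle\omega_1,\dots,\omega_j\rangle\big)$. We claim that
\begin{equation}\label{eq:depth}
\depth\Omega_j^q\ge m-q\qquad(0\le j\le r,\quad q\le m).
\end{equation}
If $j=0$ or $q\le0$, the module is free or zero. Otherwise we have an exact sequence
\[
\Omega_j^{q-1}\xrightarrow{\ \omega_j\wedge\ }\Omega_{j-1}^q\longrightarrow\Omega_j^q\longrightarrow0,
\]
whose first map is injective off the origin. So \eqref{eq:depth} follows from (D), with $e=m-q$, by induction on $j+q$.

Next we use Cramer's rule. Identify $\bigwedge^nF$ with $A$. For $\beta\in\bigwedge^{m-2}F$, define $c(\beta)\in A^n$ by
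\begin{equation}\label{eq:cramer}
\lambda(c(\beta))=\lambda\wedge\omega_1\wedge\dots\wedge\omega_r\wedge\beta\qquad\text{for all }\lambda\in F.
\end{equation}
This induces a map $c\colon\Omega_r^{m-2}\to K$, which is bijective off the origin. In fact, there we can complete the $\omega_i$ to a basis $\omega_1,\dots,\omega_n$, with dual basis $v_1,\dots,v_n$. Then $v_{r+1},\dots,v_n$ is a basis of $K$, and $c$ sends $\omega_{r+1}\wedge\dots\wedge\widehat{\omega_i}\wedge\dots\wedge\omega_n$ to a unit times $v_i$. (If $m=1$, both modules vanish off the origin.)

We have $\depth\Omega_r^{m-2}\ge2$ by \eqref{eq:depth}, and $\depth K\ge1$ because $K\subset A^n$. By (D), $\coker c$ has positive depth. It also has finite length, so it is zero.

Thus every element of $K$ has the form $c(\beta)$. Lift $\beta$ to $\bigwedge^{m-2}(R^n)^*$ and read \eqref{eq:cramer} over $R$, with the rows of $a$ in place of the $\omega_i$. This gives a lift of $c(\beta)$ which lies in $\ker a$.
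\end{proof}

For any homomorphisms $\lambda\colon R^n\to R$ and $b\colon R^n\to R^k$, the inclusion and the projection associated with $R\oplus R^k$ induce an exact sequence
\begin{equation}\label{eq:ses}
0\longrightarrow R/\lambda(\ker b)\longrightarrow\coker(\lambda,b)\longrightarrow\coker b\longrightarrow0,
\end{equation}
because $(g,0)$ is in the image of $(\lambda,b)$ if and only if $g\in\lambda(\ker b)$. This sequence is implicit in the proof of \cite[Theorem 2.2]{LNOT} and explicit in \cite[Section 2]{BKR}.

We use the L\^e-Greuel formula \cite{Gre,Le} as a count of critical points (see also \cite[Introduction]{Dut} for this form). Suppose that $\phi$ and $(f,\phi)$ both define an ICIS. Let $X_t$ be the Milnor fibre of $X$, that is, the part of $\phi^{-1}(t)$ in a small ball, where $t$ is a sufficiently small regular value. Then
\begin{equation}\label{eq:LG}
\sum_{x\in X_t}\mu(f|_{X_t},x)=\mu(X\cap f^{-1}(0),0)+\mu(X,0).
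\end{equation}
As usual, the Milnor number of a zero-dimensional ICIS is its length minus one.

\begin{thm}\label{thm:rel}
If $\mu_{BR}^-(f,X)<\infty$, then $(X\cap f^{-1}(0),0)$ is an ICIS and
\[
\mu_{BR}^-(f,X)=\mu(X\cap f^{-1}(0),0)+\mu(X,0)-\tau(X,0).
\]
\end{thm}

\begin{proof}
Let $M$ be the cokernel of $d(f,\phi)\colon\cO_n^n\to\cO_n^{k+1}$. The kernel of $d\phi\colon\cO_X^n\to\cO_X^k$ is $\Theta_X/I_X\Theta_n$. So \eqref{eq:ses}, with $R=\cO_X$, $\lambda=df$ and $b=d\phi$, gives
\begin{equation}\label{eq:length}
\dim_\C M/I_XM=\mu_{BR}^-(f,X)+\tau(X,0)<\infty.
\end{equation}
In particular, $(f,\phi)$ is a submersion at the points of $X\setminus\{0\}$ near $0$, and hence defines an ICIS. By the preparation theorem, $M$ is a finitely generated $\cO_k$-module via $\phi$.

Since $\depth\cO_X=n-k$, Proposition \ref{prop:lift} applies to $a=d(f,\phi)$ and $I=I_X$. Both Tor modules below are computed by the Koszul complex of $\phi$ on $M$, so \eqref{eq:tor} gives
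\[
\Tor_1^{\cO_k}(M,\C)=\Tor_1^{\cO_n}(M,\cO_X)=0.
\]
Therefore $M$ is free over $\cO_k$, of rank $\dim_\C M/I_XM$.

Let $\mathcal M$ be the cokernel sheaf of $d(f,\phi)$. For small representatives, $\phi$ is finite on the support of $\mathcal M$, and $\phi_*\mathcal M$ is coherent with stalk $M$ at $0$. It is thus free near $0$. Comparing its fibres at $0$ and at a small regular value $t$, we get
\[
\dim_\C M/I_XM=\sum_{x\in X_t}\dim_\C\mathcal M_x/\langle\phi-t\rangle\mathcal M_x.
\]
At $x\in X_t$, complete $\phi-t$ to a coordinate system by functions $y_1,\dots,y_{n-k}$. Then $\mathcal M_x\cong\cO_{n,x}/\langle\partial f/\partial y_1,\dots,\partial f/\partial y_{n-k}\rangle$, so the summand at $x$ is $\mu(f|_{X_t},x)$. Now compare \eqref{eq:LG} and \eqref{eq:length}.
\end{proof}

\section{The relative logarithmic characteristic variety}

Let $p_1,\dots,p_n$ be the fibre coordinates of $T^*\C^n$, and $P$ the ideal they generate. Let $L$ be the ideal generated by the functions $\sum\xi_ip_i$, where $\sum\xi_i\,\partial/\partial x_i\in\Theta_X$. The logarithmic characteristic variety $LC(X)$ and its relative version $LC(X)^-$ are the complex spaces defined by $L$ and by $L:P$, respectively \cite{BR,LNOT}.

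We first deduce from Proposition \ref{prop:lift} a depth estimate of \cite{BuRi}.

\begin{lem}\label{lem:cm}
Let $R$ be a Cohen-Macaulay local ring and $M$ the cokernel of a map $R^n\to R^r$, with $1\le r\le n$. If $s=\dim R-(n-r+1)\ge0$ and $\dim M\le s$, then $\depth M\ge s$.
\end{lem}

\begin{proof}
Assume $M\ne0$. By prime avoidance, choose $I=\langle t_1,\dots,t_s\rangle$ such that $\dim R/I=n-r+1$ and $M/IM$ has finite length. The sequence $t_1,\dots,t_s$ is $R$-regular and $R/I$ is Cohen-Macaulay. The first Koszul homology of this sequence on $M$ is $\Tor_1^R(M,R/I)$, which vanishes by Proposition \ref{prop:lift}. Hence the sequence is $M$-regular \cite[Corollary 1.6.19]{BH}.
\end{proof}

The next result is \cite[Theorem 3.1 and Corollary 3.2]{LNOT}.

\begin{thm}
The space $LC(X)^-$ is Cohen-Macaulay, and so is $LC(X)$ outside $X\times\{0\}$.
\end{thm}

\begin{proof}
We work in the local ring $B$ of $T^*\C^n$ at a point lying over $x\in\C^n$. If $x\notin X$, then $L=P$, so locally $LC(X)^-$ is empty and $LC(X)$ is the zero section. If $x\in X$, then $(X,x)$ is an ICIS and we may assume that $x=0$. Away from the zero section we have $L:P=L$. So it only remains to prove that $B/(L:P)$ is zero or Cohen-Macaulay.

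The ring $R=B/I_XB$ is Cohen-Macaulay of dimension $2n-k$ and flat over $\cO_X$. By flatness, $\Theta_X$ generates the kernel of $d\phi\colon R^n\to R^k$. Thus \eqref{eq:ses}, with $\lambda=(p_1,\dots,p_n)$ and $b=d\phi$, reads
\[
0\longrightarrow R/LR\longrightarrow N\longrightarrow T^1\otimes_{\cO_X}R\longrightarrow0,
\qquad N=\coker(\lambda,d\phi).
\]
The support of $N$ lies in the union of $T_0^*\C^n$ and the conormal bundle of $X\setminus\{0\}$. Hence $\dim N\le n$, and $\depth N\ge n$ by Lemma \ref{lem:cm}. A composition series of $T^1$ induces a filtration of $T^1\otimes_{\cO_X}R$ whose quotients are copies of the local ring of $T_0^*\C^n$, so this module also has depth at least $n$. Therefore
\[
\dim R/LR\le n\le\depth R/LR.
\]

Finally, $I_XP\subset L$, because $I_X\Theta_n\subset\Theta_X$. The submodule $(L:P)/(L+I_XB)$ of $R/LR$ is supported on $X\times\{0\}$, which has dimension less than $n$. A module of depth at least $n$ has no nonzero submodule of smaller dimension \cite[Proposition 1.2.13]{BH}. Hence $B/(L:P)=R/LR$.
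\end{proof}

\section{The Bruce-Roberts number}

The two Bruce-Roberts numbers differ by the colength of $df(\Theta_X)\cap I_X$ in $I_X$. The lifting property identifies this intersection.

\begin{thm}\label{thm:abs}
If $\mu_{BR}(f,X)<\infty$, then $df(\Theta_X)\cap I_X=I_XJf$ and
\[
\mu_{BR}(f,X)=\mu_{BR}^-(f,X)+\mu(f)-\dim_\C\frac{\cO_n}{Jf+I_X}+\dim_\C\frac{I_X\cap Jf}{I_XJf}.
\]
\end{thm}

\begin{proof}
Both $\mu(f)$ and $\mu_{BR}^-(f,X)$ are at most $\mu_{BR}(f,X)$, hence finite. By \eqref{eq:length}, Proposition \ref{prop:lift} applies to $d(f,\phi)$ and $I_X$. So any $\xi\in\Theta_X$ with $df(\xi)\in I_X$ belongs to $\ker d(f,\phi)+I_X\Theta_n$, and then $df(\xi)\in I_XJf$. The opposite inclusion follows from $I_X\Theta_n\subset\Theta_X$. We conclude with the same count as in \cite[Theorem 4.7]{LNOT}:
\[
\mu_{BR}(f,X)-\mu_{BR}^-(f,X)=\dim_\C\frac{I_X}{I_XJf}
=\dim_\C\frac{Jf+I_X}{Jf}+\dim_\C\frac{I_X\cap Jf}{I_XJf},
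\]
and the first term on the right equals $\mu(f)-\dim_\C\cO_n/(Jf+I_X)$.
\end{proof}

The module $\Theta_X^T=\ker d\phi+I_X\Theta_n$ of trivial vector fields has played no role so far. For completeness we recover its colength, see \cite[Proposition 4.6]{LNOT}. The square presentation used below is familiar from the theory of the discriminant of an ICIS \cite{Loo}.

\begin{prop}
We have $\dim_\C\Theta_X/\Theta_X^T=\tau(X,0)$.
\end{prop}

\begin{proof}
Let $M_0=\coker(d\phi\colon\cO_n^n\to\cO_n^k)$. Since $M_0/I_XM_0=T^1$, the module $M_0$ is finitely generated over $\cO_k$, and its dimension and depth are the same over $\cO_k$ as over $\cO_n$. By Sard's theorem it has rank zero over $\cO_k$. Thus $\dim M_0\le k-1$, and Lemma \ref{lem:cm} gives $\depth M_0\ge k-1$. By the Auslander-Buchsbaum formula, its minimal resolution has the form
\[
0\longrightarrow\cO_k^{b_1}\longrightarrow\cO_k^{b_0}\longrightarrow M_0\longrightarrow0,
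\]
and $b_1=b_0$ because the rank is zero. Here $b_0=\tau(X,0)$, while $b_1$ is the dimension of $\Tor_1^{\cO_k}(M_0,\C)=\Tor_1^{\cO_n}(M_0,\cO_X)$. By \eqref{eq:tor}, the latter module is $\Theta_X/\Theta_X^T$.
\end{proof}

\end{document}
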